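\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\Gamma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
  \centerline{\thesection. \ #1}\nopagebreak\medskip}

\begin{document}

\begin{center}
{\large Modules with a Finite-Dimensional Grading Space\\
over the Lie Algebras of Weyl Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Su classified the irreducible and the uniformly bounded graded modules over
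the Lie algebra of Weyl type $\W(\G,n)$, assuming that all grading spaces are
finite-dimensional. It is shown here that one finite-dimensional grading space
suffices. The irreducible modules with a nonzero finite-dimensional grading
space are classified for all $\G$ and $n$. In an arbitrary module with one
finite-dimensional grading space, the intermediate series splits off. If $\G$
has rank one, the complement is, up to a trivial quotient, the sum of a module
bounded above and a module bounded below. The corresponding statement in higher
rank is shown to be false, and a substitute is proved. The recent
classification of irreducible quasifinite modules over the polynomial ideals
$\W_{\infty,p}$ is also extended to modules with one nonzero
finite-dimensional grading space.}

\sect{INTRODUCTION}

Let $\F$ be an algebraically closed field of characteristic zero, let
$R=\F[x_1,\dots,x_n]$, and let $\G$ be a nonzero additive subgroup of $\F^n$.
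We do not require $\G$ to span $\F^n$. For $\alpha\in\G$ and $f\in R$, write
$t^\alpha f$ for the differential operator $t^\alpha f(D_1,\dots,D_n)$ on the
group algebra $\F[\G]$, where $D_it^\alpha=\alpha_it^\alpha$. The formal sums
of these symbols form the associative algebra
$\bigoplus_{\alpha\in\G}t^\alpha R$ with product
\begin{equation}\label{prod}
(t^\alpha f)(t^\beta g)=t^{\alpha+\beta}f(x+\beta)g(x).
\end{equation}
Its commutator algebra is the \emph{Lie algebra of Weyl type} $\W(\G,n)$. For
$n=1$ it has a universal central extension
$\widehat\W(\G,1)=\W(\G,1)\oplus\F C$ \cite{S02}. The cocycle $\psi$ vanishes on
$t^\alpha R\times t^\beta R$ unless $\alpha=-\beta\ne0$, and
$\psi(t^\alpha,t^{-\alpha})=\alpha$. The algebra $\widehat\W(\Z,1)$ is
$\W_{1+\infty}$, for which
\begin{equation}\label{coc}
\psi(t^kf,t^{-k}g)=\sum_{j=-k}^{-1}f(j)g(j+k)\qquad(k>0).
\end{equation}

Let $\g=\bigoplus_\alpha\g_\alpha$ be $\W(\G,n)$ or $\widehat\W(\G,1)$; in the
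first case put $C=0$. All modules and submodules are $\G$-graded, and
irreducibility is meant in the graded sense. The \emph{support} of $V$ is
$\{\alpha\mid V_\alpha\neq0\}$. We call $V$ \emph{trivial} if $\g V=0$,
\emph{quasifinite} if all $V_\alpha$ are finite-dimensional, and
\emph{uniformly bounded} if their dimensions have a finite bound.

Commuting operators $G=(G_1,\dots,G_n)$ on a finite-dimensional space $M$,
possibly zero, define two modules $A_G$ and $\overline A_G$ on
$\bigoplus_{\beta\in\G}y_\beta\otimes M$. On both, $C$ acts as zero, and
\begin{equation}\label{AG}
\begin{aligned}
A_G:&\quad (t^\alpha f)(y_\beta\otimes m)=y_{\alpha+\beta}\otimes f(\beta+G)m,\\
\overline A_G:&\quad (t^\alpha f)(y_\beta\otimes m)
 =-y_{\alpha+\beta}\otimes f(-\alpha-\beta-G)m.
\end{aligned}
\end{equation}
They are interchanged by the automorphism
$\sigma(t^\alpha f)=-t^\alpha f(-x-\alpha)$. For $\dim M=1$ we obtain the
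\emph{modules of the intermediate series} $A_s$, $\overline A_s$
($s\in\F^n$).

Kac and Radul \cite{KR} classified the irreducible quasifinite highest weight
modules over $\W_{1+\infty}$. Su \cite[Theorem 1.1]{S03} proved the following
for $\G$ spanning $\F^n$ (see also \cite[Remark 3.4]{S05}). For $\G=\Z$, an
irreducible quasifinite module has a highest weight, has a lowest weight, or
belongs to the intermediate series. If $V$ is uniformly bounded, or if $V$ is
quasifinite and $\G\not\cong\Z$, then $V$ is the direct sum of some $A_G$, some
$\overline A_{G'}$ and a trivial module. Analogues were obtained for matrix
differential operators \cite{S05} and for $\W_\infty$ \cite{SX}. Most recently,
Chen, Chen, Liu and Su \cite{CCLS} classified the irreducible quasifinite
modules over all polynomial ideals $\W_{\infty,p}$.

All these results assume that every grading space is finite-dimensional. For
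$\G=\Z$ they also assume irreducibility or uniform boundedness. The purpose of
this paper is to remove both restrictions. The model for the first step is the
theorem of Mazorchuk and Zhao \cite{MZ07} on irreducible Virasoro modules with
a finite-dimensional weight space. Here, unlike the Virasoro case, weakening
the hypothesis produces new modules, which we now describe.

A \emph{preorder} on $\G$ is a submonoid $P$ with $P\cup(-P)=\G$. Put
$\G_P=P\cap(-P)$. Write $\alpha\preceq\beta$ if $\beta-\alpha\in P$, and
$\alpha\prec\beta$ if $\beta-\alpha\in P\setminus\G_P$. If $\G_P=0$ we call $P$
an \emph{order}. Every preorder can be refined to an order by ordering the
torsion-free group $\G_P$. A module $X$ over
$\bigoplus_{\alpha\in\G_P}\g_\alpha$ is called \emph{admissible} if either
\begin{itemize}
\item $\G_P\ne0$ and $X$ is a module of the intermediate series for the group
$\G_P$, or
\item $\G_P=0$ and $X$ is a nontrivial one-dimensional $\g_0$-module of degree
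$0$.
\end{itemize}
Let $\g_\alpha$ act on $X$ as zero for $\alpha\succ0$, and induce to $\g$. The
induced module has a unique irreducible quotient $L(P,X)$. For $P=\G$ this is
just $X$.

\begin{theorem}\label{T1}
Let $V$ be a nontrivial irreducible $\g$-module.

{\rm(i)} The set
$P=\{\gamma\mid\dim V_{\alpha+\gamma}\le\dim V_\alpha\text{ for all }\alpha\}$
is a preorder.

{\rm(ii)} If $0<\dim V_\alpha<\infty$ for one $\alpha$, then, up to a shift of
grading, $V\cong L(P,X)$ for an admissible $X$. Conversely, for any preorder
$P$ and any admissible $X$, the module $L(P,X)$ has preorder $P$, support $-P$
and a one-dimensional space of degree $0$.

{\rm(iii)} If $V_\alpha\ne0$, $\gamma\succ0$, and
$\{\beta\mid0\preceq\beta\preceq\gamma\}$ is infinite, then
$\dim V_{\alpha-\gamma}=\infty$.
\end{theorem}

In particular, an irreducible module with both finite-dimensional and
infinite-dimensional grading spaces is supported in a half-space. For the Witt
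algebras, Mazorchuk and Zhao \cite{MZ11} conjectured a statement of this kind.

We next drop irreducibility. Call a module \emph{half-bounded} if its support
is bounded above for some order on $\G$.

\begin{theorem}\label{T2}
Let $V$ be any $\g$-module for which
$\Sigma=\{\alpha\mid\dim V_\alpha<\infty\}$ is nonempty.

{\rm(i)} There is a unique decomposition
$V=A_G\oplus\overline A_{G'}\oplus K$ into submodules in which $K$ has no
subquotient of the intermediate series.

{\rm(ii)} Let $K'$ be the sum of the half-bounded submodules of $K$. Every
nontrivial irreducible subquotient of $K/K'$ vanishes in all degrees belonging
to $\Sigma$. In particular, $K=K'$ if $V=\g V$ and $V$ is generated by a
finite-dimensional grading space.

{\rm(iii)} If $\G$ has rank one, then $\g K=K^++K^-$, where the submodule $K^+$
is bounded above, the submodule $K^-$ is bounded below, and $K^+\cap K^-$ is
trivial. For every $\G$ of rank at least two there is a module $V$ with $V_0=0$
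and $\g K\not\subset K'$.

{\rm(iv)} Suppose that a subset $\Sigma'\subset\Sigma$ is not bounded below for
any order on $\G$. If $\G\cong\Z$, suppose also that $\dim V_\alpha$ is bounded
on $\Sigma'$. Then $K$ is trivial.
\end{theorem}

Theorem \ref{T1} and the case $\Sigma'=\G$ of Theorem \ref{T2}(iv) contain Su's
theorem. Parts (i) and (iii) of Theorem \ref{T2} apply in particular to every
quasifinite $\W_{1+\infty}$-module.

Finally, for $0\neq p\in\F[x]$, let
$\W_{\infty,p}=\bigoplus_{k\in\Z}t^kp\,\F[x]\oplus\F C\subset\W_{1+\infty}$.

\begin{theorem}\label{T3}
An irreducible $\Z$-graded $\W_{\infty,p}$-module with one nonzero
finite-dimensional grading space is a highest weight module, a lowest weight
module, or quasifinite.
\end{theorem}

For $\F=\mathbb C$, \cite[Theorem 1.1]{CCLS} states that an irreducible
quasifinite $\W_{\infty,p}$-module without highest or lowest weight is the
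irreducible quotient of some $A_s|_{\W_{\infty,p}}$, or the graded dual of such
a quotient. Thus Theorem \ref{T3} completes the classification under the weaker
hypothesis.

\begin{remark}
(a) The condition on $\Sigma'$ in Theorem \ref{T2}(iv) is sharp. If a set is
bounded below for an order $P$, then a suitable shift of $L(P,X)$ vanishes on
it.

(b) In Theorem \ref{T2}(iii), $\g K$ cannot be replaced by $K$. For $\G=\Z$,
let $v^\pm$ generate the highest and lowest weight Verma modules of weight
zero. Then $v^++v^-$ generates a module whose degree zero space is
one-dimensional and lies in no sum of half-bounded submodules.

(c) Theorem \ref{T1}(i) has no analogue for $p=x$. The irreducible quotient of
$A_0|_{\W_{\infty,x}}$ has support $\Z\setminus\{0\}$.

(d) We do not classify the irreducible modules all of whose nonzero grading
spaces are infinite-dimensional, such as $\Lambda^2A_s$. For these we prove only
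Theorem \ref{T1}(i).
\end{remark}

We use one case of Su's classification \cite[Theorem 1.1(i)]{S03}:
\begin{quote}
(S) \emph{A nontrivial irreducible uniformly bounded $\W(\Z,1)$-module is of
the intermediate series.}
\end{quote}
The properties of $\ad t$ on which Section 2 rests were already exploited in
\cite{S03}, and the use of torsion submodules follows Fernando \cite{Fe}.
Localization to matrix units goes back to \cite{KR}. In Section 4 we adapt it,
together with a commutator identity, from \cite[Sections 2 and 4]{CCLS}.
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4.

\sect{PROOF OF THEOREM \ref{T1}}

For $0\neq\gamma\in\G$, let $T_\gamma$ be the operator by which $t^\gamma$ acts.
We have
\[
[t^\gamma,t^\beta f]\equiv t^{\beta+\gamma}\bigl(f(x)-f(x+\gamma)\bigr)
\pmod{\F C}.
\]
The difference operator here is surjective and lowers the degree of a
polynomial. In the central extension, $[t^\gamma,t^{-\gamma}]=\gamma C$. Hence
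$\ad t^\gamma$ is locally nilpotent and maps each $\g_\beta$ onto
$\g_{\beta+\gamma}$. It follows that $\g(\g V)=\g V$ for every module $V$, and
that $V$ is trivial as soon as some $T_\gamma$ vanishes on it. Put
\[
V^\gamma=\{v\in V\mid T_\gamma^kv=0\text{ for some }k\}.
\]

\begin{proposition}\label{tors}
The space $V^\gamma$ is a submodule. The operator $T_\gamma$ is injective on
$V/V^\gamma$ and surjective on $\g V^\gamma$.
\end{proposition}

\begin{proof}
The first assertion follows from the local nilpotence of $\ad t^\gamma$, and
the second is clear. Let $T_\gamma^kv=0$ and $u\in\g$. Write
$u=(\ad t^\gamma)^ku'$. Then
\[
uv=\sum_{i=0}^k(-1)^{k-i}\binom ki T_\gamma^i\,u'\,T_\gamma^{k-i}v .
\]
The term with $i=0$ vanishes, and the others lie in $T_\gamma(\g V^\gamma)$.
\end{proof}

\begin{proposition}\label{bdd}
If $\dim V_0<\infty$ and every $T_\gamma$ is injective on $V$, then
$V\cong A_G\oplus\overline A_{G'}$ for some $G,G'$.
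\end{proposition}

\begin{proof}
All grading spaces have the same dimension, so all $T_\gamma$ are bijective.
Fix $\gamma\ne0$. In the central extension, the operators
$Z=T_\gamma T_{-\gamma}$ and $J=T_\gamma^2T_{2\gamma}^{-1}$ on $V_0$ satisfy
$J^{-1}ZJ=Z-2\gamma C$. Multiplying by powers of $C$ and taking traces shows
that $C$ is nilpotent on $V_0$, hence on $V$.

Let $v$ be a homogeneous eigenvector of $\g_0$, of weight $\lambda$. Then
$Cv=0$. For a linear form $d\in R$ with $d(\gamma)=1$, the elements
$t^{k\gamma}d^j$ span a copy of $\W(\Z,1)$, which acts on $\ker C$. The module
that $v$ generates over it is uniformly bounded. Since $T_{\pm\gamma}$ are
injective, this module and each of its submodules have grading spaces of
constant dimension. So its irreducible quotients are nontrivial. By (S),
$\epsilon=\lambda(1)=\pm1$ and
$\lambda(d^j)=\epsilon(\epsilon\lambda(d))^j$ for all $j\ge0$. These powers
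$d^j$ span $R$. Hence $\lambda|_R=\epsilon\ev_a$, where $\ev_a$ is evaluation
at $a=\epsilon(\lambda(x_1),\dots,\lambda(x_n))$.

Decompose $V$ into the two generalized eigenspaces of the central element
$1\in\g_0$. The automorphism $\sigma$ lifts to the universal central extension.
Twisting one summand by it, we reduce to the case $\epsilon=1$. Then
$V=\bigoplus_aV(a)$, where $V(a)$ is the generalized weight space of weight
$\ev_a$.

Let $\beta\ne0$ and consider the map
\[
R\to\operatorname{Hom}(V(a)\cap V_\alpha,V_{\alpha+\beta}),\qquad
f\mapsto t^\beta f .
\]
It is $\g_0$-equivariant if $g\in R$ acts on the source as multiplication by
$g(x+\beta)-g(x)$. Every polynomial is such a difference, so the kernel is an
ideal of finite codimension. If $z$ is a zero of this ideal, then
$\ev_{z+\beta}-\ev_z$ is a weight of the target, and so equals $\ev_b-\ev_a$
for some $b$. Evaluations at distinct points are linearly independent, so $z=a$
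and $b=a+\beta$. Thus, for $v\in V(a)$, the vector $(t^\beta f)v$ lies in
$V(a+\beta)$ and depends only on a finite jet of $f$ at $a$.

Now let $\alpha,\beta,\alpha+\beta\ne0$ and $f,g\in R$. Choose $f_1$ agreeing
with $f$ to high order at $a+\beta$ and vanishing to high order at $a$. For
$v\in V(a)$ we obtain
\begin{equation}\label{ass}
(t^\alpha f)(t^\beta g)v=[t^\alpha f_1,t^\beta g]v
=\bigl(t^{\alpha+\beta}f(x+\beta)g(x)\bigr)v .
\end{equation}
In particular $T_\gamma T_{-\gamma}T_{2\gamma}=T_{2\gamma}$ for every
$\gamma\neq0$. So $T_\gamma T_{-\gamma}=1$ and $C=0$. With $T_0=1$, the map
$\alpha\mapsto T_\alpha$ is a representation of $\G$. By \eqref{ass}, the
operator $\pi(f)=T_{-\gamma}\circ(t^\gamma f)$ is independent of $\gamma\ne0$,
and
\[
\pi(1)=1,\qquad\pi(f)\pi(g)=\pi(fg),\qquad
\pi(f)T_\beta=T_\beta\,\pi(f(x+\beta)).
\]
Hence $t^\alpha f\mapsto T_\alpha\pi(f)$ defines a module isomorphic to $A_G$,
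with $G_i=\pi(x_i)|_{V_0}$. This action agrees with the given one in nonzero
degrees. It also agrees in degree zero, because
$\g_0=[t^\gamma,\g_{-\gamma}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)}]
Here $\g V=V$, and $V^\gamma$ is $0$ or $V$. By Proposition \ref{tors},
\begin{equation}\label{dich}
\text{$T_\gamma$ is either injective, or locally nilpotent and surjective.}
\end{equation}
In the first case $-\gamma\in P$, and in the second $\gamma\in P$. Clearly $P$
is a submonoid.
\end{proof}

If $\gamma\succ0$, then $-\gamma\notin P$. So by \eqref{dich}, $T_\gamma$ is
locally nilpotent and surjective, and $T_{-\gamma}$ is injective.

\begin{proposition}\label{strict}
Let $V$ be nontrivial and irreducible, with $0<\dim V_\alpha<\infty$. If
$\gamma=\delta+\delta'$ with $\delta,\delta'\succ0$, then
$\dim V_{\alpha-\gamma}>\dim V_\alpha$.
\end{proposition}

\begin{proof}
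Applying $T_\gamma$ repeatedly to a nonzero vector of $V_\alpha$, we find
$k\geq0$ and $0\ne v\in V_{\alpha+k\gamma}$ with $T_\gamma v=0$. The operators
$T_{-\delta}$, $T_{-\delta'}$ are injective. They commute with $T_\gamma$,
since $\delta,\delta'\ne\gamma$. So $(T_{-\delta}T_{-\delta'})^{k+1}v$ is a
nonzero element of the kernel of the surjection
$T_\gamma:V_{\alpha-\gamma}\to V_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii), (iii)}]
Shift the grading so that $V_0$ has the least nonzero dimension. Suppose
$V_\gamma\ne0$ for some $\gamma\succ0$. Then $\dim V_\gamma=\dim V_0$.
Proposition \ref{strict} and minimality give $V_{\gamma'}=0$ for all
$\gamma'=\gamma+\delta$ with $\delta\succ0$. After a further shift, if
necessary, we therefore have $0<\dim V_0<\infty$ and $V_\beta=0$ for all
$\beta\succ0$.

By the PBW theorem, $X=\bigoplus_{\beta\in\G_P}V_\beta$ is irreducible over
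$\bigoplus_{\beta\in\G_P}\g_\beta$, and $V\cong L(P,X)$. If $\G_P=0$, then $X$
is one-dimensional because $\g_0$ is abelian, and it is nontrivial because $V$
is. If $\G_P\ne0$, the grading spaces of $X$ have the same finite dimension. By
\eqref{dich}, every $T_\beta$ with $0\ne\beta\in\G_P$ is then bijective on $X$.
Proposition \ref{bdd}, applied to the group $\G_P$, shows that $X$ is
admissible.

Conversely, let $P'$ be the preorder attached by (i) to $L=L(P,X)$. If
$\gamma\in P\setminus\G_P$, then $L_\gamma=0\ne L_0$, so $-\gamma\notin P'$ and
$\gamma\in P'$. If $0\ne\gamma\in\G_P$, then $T_{-\gamma}$ is bijective on $X$.
By \eqref{dich} it is injective on $L$, so $\gamma\in P'$. Hence $P'=P$, and
the support is $-P$. This proves (ii).

For (iii), suppose $\dim V_{\alpha-\gamma}<\infty$. If $\G_P=0$, there are
arbitrarily long chains $0\prec\beta_1\prec\dots\prec\beta_r=\gamma$, and
Proposition \ref{strict} gives a contradiction. Let $\G_P\ne0$. By (ii) we may
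assume $V=L(P,X)$. Then $\alpha\preceq0$, so $V_{-\gamma}$ is
finite-dimensional. It contains the vectors
$w_\beta=T_{-\gamma-\beta}\,y_\beta$ for $\beta\in\G_P$. Since $\g_\gamma X=0$,
formulas \eqref{prod} and \eqref{AG} give
\[
(t^\gamma f)w_\beta=
\begin{cases}
\bigl(f(s-\gamma)-f(s+\beta)\bigr)y_0&\text{if }X=A_s,\\
\bigl(f(-s)-f(-s-\gamma-\beta)\bigr)y_0&\text{if }X=\overline A_s.
\end{cases}
\]
As $\gamma\notin\G_P$, these functionals of $f$ are linearly independent. So the
infinitely many $w_\beta$ are linearly independent, a contradiction.
\end{proof}

\sect{PROOF OF THEOREM \ref{T2}}

We shift the grading so that $\dim V_0<\infty$, and write $U=U(\g)$.

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
The elements $C$ and $Z_\gamma=t^\gamma t^{-\gamma}\in U$ ($\gamma\ne0$) have
degree zero and commute with one another. Let $B$ be the set of vectors killed
by a power of $C$ and, for each $\gamma$, by a power of $Z_\gamma-1$.

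We claim that $B$ is a submodule. On $U/CU$, the left and right multiplications
$l_\pm,r_\pm$ by $t^{\pm\gamma}$ all commute, and $l_\pm-r_\pm$ are locally
nilpotent. Therefore
\[
\ad Z_\gamma=l_+(l_--r_-)+r_-(l_+-r_+)
\]
is locally nilpotent on $U/CU$, and hence on every $U/C^mU$. The claim now
follows from the identity
\[
(Z_\gamma-1)^ku=\sum_i\binom ki\bigl((\ad Z_\gamma)^iu\bigr)(Z_\gamma-1)^{k-i}.
\]
Every $Z_\gamma$ is injective on $B$, hence so is every $T_\gamma$. Proposition
\ref{bdd} gives $B\cong A_G\oplus\overline A_{G'}$.

Choose a submodule $K$ maximal subject to $K\cap B=0$. The preimage of
$(V/K)^\gamma$ in $V$ also meets $B$ in zero, so $(V/K)^\gamma=0$ for all
$\gamma$. By Proposition \ref{bdd}, $C=0$ and $Z_\gamma=1$ on $V/K$. Now $V_0$
is the direct sum of the joint generalized eigenspaces of $C$ and the
$Z_\gamma$, and all of them except $B_0$ map to zero in $V/K$. So $B_0$ maps
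onto $(V/K)_0$. Applying the $T_\gamma$, we obtain $V=B\oplus K$.

The joint eigenvalue $C=0$, $Z_\gamma=1$ does not occur in $K_0$. So $K$ has no
subquotient of the intermediate series. The decomposition is unique because
there are no nonzero homomorphisms between summands of different kinds.
\end{proof}

By Theorem \ref{T1}(ii), every nontrivial irreducible subquotient of $K$ has
preorder $P\ne\G$. Indeed, $P=\G$ would make all its grading spaces nonzero and
finite-dimensional, and it would be of the intermediate series.

\begin{proposition}\label{aux}
{\rm(a)} Every nontrivial module has a nontrivial irreducible subquotient.

{\rm(b)} Let $N\to L$ be a surjection, with $\dim N_0<\infty$ and $L$
nontrivial and irreducible. Suppose that $\gamma\succ0$ for the preorder of
$L$, and that $L_{-\gamma}\ne0$. Then $\g N^\gamma$ maps onto $L$, and
$(\g N^\gamma)_{k\gamma}=0$ for large $k$.
\end{proposition}

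\begin{proof}
(a) Take $\gamma\neq0$ and a linear form $d$ with $d(\gamma)=1$. The elements
$t^{\pm\gamma}d$ generate a subalgebra $\mathfrak a\cong\mathfrak{sl}_2$, and
$t^\gamma\in[\mathfrak a,t^\gamma]$. So a nontrivial module contains a
homogeneous $v$ with $\mathfrak av\ne0$. The module $N=U\mathfrak av$ is finitely
generated. It satisfies $N=\g N$, since $\mathfrak a$ is perfect. Hence it has
an irreducible quotient, and this quotient is nontrivial.

(b) Since $T_\gamma$ is injective on $N/N^\gamma$, we have
$\dim(N/N^\gamma)_{-k\gamma}\le\dim N_0$ for all $k\ge0$. By Proposition
\ref{strict}, $\dim L_{-k\gamma}$ has no finite bound. So $N^\gamma$ has nonzero
image in $L$, and therefore $\g N^\gamma$ maps onto $\g L=L$. By Proposition
\ref{tors}, $(\g N^\gamma)_{k\gamma}=T_\gamma^k(\g N^\gamma)_0$. This is zero
for large $k$, because $N_0$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)--(iv)}]
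(ii) Let $L=N/N'$ be nontrivial and irreducible, with
$K'\subset N'\subset N\subset K$. Suppose that $L$ is nonzero in some degree of
$\Sigma$; we may take this degree to be $0$. Among the submodules $M\subset N$
that map onto $L$, choose one with $\dim M_0$ minimal, and replace it by
$UM_0$. Then no proper submodule of $M$ maps onto $L$.

By Proposition \ref{aux}(b), $M=\g M^\gamma$ for every $\gamma\succ0$. So all
these $T_\gamma$ are surjective on $M$. Fix $\gamma\succ0$ and $k$ with
$M_{k\gamma}=0$. Then $M_\beta=T_{\beta-k\gamma}M_{k\gamma}=0$ for all
$\beta\succ k\gamma$. Refining the preorder to an order, we see that $M$ is
half-bounded. Hence $M\subset N'$, a contradiction.

If $V=\g V$ is generated by a finite-dimensional $V_\alpha$ and $K\ne K'$, then
$K/K'$ has an irreducible quotient. This quotient is nontrivial and is nonzero
in degree $\alpha$, which we have just excluded.

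(iii) Let $\G$ have rank one, and identify it with a subgroup of $\mathbb Q$.
Its only preorders other than $\G$ are the usual order and its opposite. Put
\[
K^>=\bigcap_{\gamma>0}K^\gamma,\qquad K^<=\bigcap_{\gamma<0}K^\gamma,\qquad
K^+=\g K^>,\qquad K^-=\g K^<.
\]
For $\gamma>0$, the operator $T_\gamma$ is surjective and locally nilpotent on
$K^+$. As in (ii), $K^+$ is bounded above. Likewise $K^-$ is bounded below. On
$K^+\cap K^-$ the operator $T_\gamma$ vanishes for large $\gamma$, so this module
is trivial.

Suppose that $K/(K^>+K^<)$ is nontrivial. By Proposition \ref{aux}(a), there is
a nontrivial irreducible $L=N/N'$ with $K^>+K^<\subset N'\subset N\subset K$. By
symmetry, we may assume its preorder is the usual order. Choose $\gamma>0$ with
$L_{-\gamma}\ne0$. By Proposition \ref{aux}(b), $M=\g N^\gamma$ maps onto $L$,
and $M_\beta=0$ for some $\beta>0$.

We claim that $M_{<\beta}=\bigoplus_{\alpha<\beta}M_\alpha$ is a submodule.
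Given $\alpha<\beta$ and $\delta>0$, choose $\eta>0$ in $\G$ with
$\beta-\alpha,\delta\in\Z\eta$. The space $\bigoplus_{j>0}M_{\beta-j\eta}$ is
stable under $\g_\eta$, and $\g_\delta$ lies in the subalgebra generated by
$\g_\eta$. This proves the claim. Being bounded above, $M_{<\beta}$ lies in
$K^>\subset N'$. But it maps onto $L_{-\gamma}\ne0$, a contradiction. Thus
$\g K\subset K^>+K^<$, and applying $\g$ once more gives $\g K=K^++K^-$.

Now let $\G$ have rank at least two. Choose $\alpha\in\G$ and homomorphisms
$\phi,\phi':\G\to\mathbb Q$ with $\phi(\alpha)=-1$, $\phi'(\alpha)=0$ and
$\phi'\ne0$. For $i\geq1$, choose an order $P_i$ containing all $\gamma$ with
$(\phi+i\phi')(\gamma)>0$. If $i\ne j$, there is $\eta\in\G$ on which
$\phi+i\phi'$ is positive and $\phi+j\phi'$ is negative. Writing
$\gamma=m\eta+(\gamma-m\eta)$ with $m$ large shows that $P_i+P_j=\G$.

Fix a nontrivial one-dimensional $\g_0$-module $X$. Let $L_i$ be $L(P_i,X)$,
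shifted so that its highest weight vector $v_i$ has degree $\alpha$. Let $V$ be
generated by $v=(v_i)$ in the graded product of the $L_i$. Then $V_0=0$, so
$V=K$. Also $V=\g V$, since $v$ has nonzero weight. If $V=K'$, then $V$ is a
finite sum of half-bounded submodules, and each $L_i$ is a quotient of one of
them. So for some $i\neq j$, the supports $\alpha-P_i$ and $\alpha-P_j$ have a
common upper bound $\beta$ for some order. Then $2\beta$ is an upper bound for
their sum $\G$, which is impossible.

(iv) Suppose $K$ is nontrivial. Let $L$ be a nontrivial irreducible
subquotient, let $L_\alpha\ne0$, and refine the preorder $P\ne\G$ of $L$ to an
order $\le$. If $\G\cong\Z$, Proposition \ref{strict} gives
$\dim L_\beta\to\infty$ as $\beta\to-\infty$, contrary to the hypothesis.

Let $\G\not\cong\Z$. Then $\{\beta\mid0\preceq\beta\preceq\gamma\}$ is infinite
for some $\gamma\succ0$. Otherwise $\G_P=0$, and $\G$ would have a least
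positive element and be generated by it. By Theorem \ref{T1}(i) and (iii),
$\dim L_\beta=\infty$ for all $\beta\le\alpha-\gamma$. So $\Sigma$ is bounded
below, again a contradiction.
\end{proof}

\sect{PROOF OF THEOREM \ref{T3}}

In this section $\g=\W_{\infty,p}$, and $V$ is irreducible with
$0<\dim V_0<\infty$. In particular $C$ acts as a scalar. The elements $t^k$ are
no longer available, and a different argument is needed. We may assume that the
support of $V$ contains both positive and negative integers. Otherwise an
eigenvector of $\g_0$ in $V_0$ is a highest or lowest weight vector.

Put $\xi_k(f)=t^kpf$. Call a subspace of $V$ \emph{small} if it is
finite-dimensional, $\g_0$-stable and contained in one grading space.

\begin{proposition}\label{small}
Every homogeneous vector of $V$ lies in a small subspace. For each small $M$
and each $k\ne0$, there is a nonzero ideal $J\subset\F[x]$ with $\xi_k(J)M=0$.
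\end{proposition}

\begin{proof}
Fix $h\in p\F[x]$ of degree at least two. We have
\begin{equation}\label{adh}
[h,\xi_k(f)]=\xi_k\bigl((h(x+k)-h(x))f\bigr).
\end{equation}
By the Cayley--Hamilton theorem for $\ad h$ on $\operatorname{Hom}(M,\g_kM)$,
the ideal $J$ exists if and only if $\dim\g_kM<\infty$.

We first show that
\begin{equation}\label{key}
V_{-k}\ne0\quad\Longrightarrow\quad\dim\g_kV_0<\infty\qquad(k\ne0).
\end{equation}
By irreducibility, $V_0=U(\g)_kU(\g)_{-k}V_0$. So $V_0$ is spanned by finitely
many vectors $\xi_{k_1}(f_1)\cdots\xi_{k_r}(f_r)v$ with $v\in V_0$, where
$k_1+\dots+k_r=0$ and $k_{j+1}+\dots+k_r=-k$ for some $j$. For each such
sequence put $k_0=k$, and define a linear map
$\Phi:\F[x_0,\dots,x_r]\to\operatorname{Hom}(V_0,V_k)$ by
\[
f_0(x_0)\cdots f_r(x_r)\longmapsto
\xi_{k_0}(f_0)\,\xi_{k_1}(f_1)\cdots\xi_{k_r}(f_r).
\]
Let $\Phi'$ be defined in the same way, with $\xi_{k_0}(f_0)$ moved to the right
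of the next $j$ factors.

By \eqref{prod} and \eqref{coc}, the bracket $[\xi_k(f_0),\xi_{k_i}(f_i)]$
depends linearly on the restrictions of $f_0(x_0)f_i(x_i)$ to the two lines
$x_0=x_i+k_i$ and $x_i=x_0+k$. Hence $\Phi-\Phi'$ vanishes on the ideal
generated by
\[
Q_1=\prod_{i=1}^j(x_0-x_i-k_i)(x_0-x_i+k).
\]
In $\Phi'$, the product of the factors with indices $0,j+1,\dots,r$ is an
endomorphism of $V_0$. Let $\chi$ be the characteristic polynomial of $\ad h$
on $\operatorname{End}V_0$. By \eqref{adh}, $\Phi'$ vanishes on the ideal
generated by
\[
Q_2=\chi\Bigl(\sum_{i\in\{0,j+1,\dots,r\}}\bigl(h(x_i+k_i)-h(x_i)\bigr)\Bigr).
\]
Thus $\Phi$ vanishes on the multiples of $Q_1Q_2$. As a polynomial in $x_0$,
this product has a nonzero constant leading coefficient. Multiplying by powers
of $x_0$, we may assume that it has the same degree $m$ in $x_0$ for all our
finitely many sequences. It follows that
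\[
\xi_k(x^mf)V_0\subset\sum_{i<m}\xi_k(x^if)V_0\qquad\text{for all }f.
\]
By induction, $\g_kV_0=\sum_{i<m}\xi_k(x^i)V_0$. This proves \eqref{key}.

Let $S=\{k\mid\dim\g_kV_0<\infty\}$; it contains $0$. For $k+l\ne0$ we have
\[
[\xi_k(xf),\xi_l(g)]-[\xi_k(f),\xi_l((x+l)g)]
=(k+l)\,\xi_{k+l}\bigl((pg)(x+k)f(x)\bigr).
\]
Taking $f$ and $g$ in ideals that kill $V_0$, we see that $S$ is closed under
addition. The support of $V$ contains integers of both signs, so the monoid it
generates is a subgroup of $\Z$. By \eqref{key}, $S$ contains this subgroup.
For $k$ outside the subgroup, $\g_kV_0=0$. Hence $S=\Z$.

The vectors $v$ with $\dim\g_kv<\infty$ for all $k$ form a submodule, because
$\g_kuv\subset u\g_kv+\g_{k+l}v$ for $u\in\g_l$. This submodule contains $V_0$,
so it is $V$. Thus $\g_kM$ is small whenever $M$ is, and $V$ is the sum of the
small spaces $\g_{k_1}\cdots\g_{k_r}V_0$.
\end{proof}

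We now introduce matrix units. Let $a,b\in\F$ with $k=a-b\in\Z\setminus\{0\}$.
For a small $M$, the map $f\mapsto\xi_k(f)|_M$ factors through some $\F[x]/J$,
which is a product of local rings. Define $e_{ab}(f)|_M=\xi_k(f_b)|_M$, where
$f_b$ is the component of $f$ at the point $b$. This does not depend on $J$ or
$M$, and so defines an operator of degree $a-b$ on $V$. On a small subspace,
$\xi_k(f)$ is the finite sum $\sum_be_{b+k,b}(f)$.

Put $E_{ab}=\{e_{ab}(f)\mid f\in\F[x]\}$. If $M$ is small, so is $E_{ab}M$. We
have
\begin{equation}\label{rel}
\begin{aligned}
&[E_{ab},E_{cd}]=0&&\text{if }b\ne c\text{ and }a\ne d,\\
&[E_{ab},E_{bd}]\subset E_{ad}&&\text{if }a\ne d,
\text{ with equality if }p(b)\ne0 .
\end{aligned}
\end{equation}
To check this on a small subspace, replace the two operators by elements of
$\g$, using polynomials that vanish to high order at all other relevant points.
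When the total degree is nonzero, \eqref{prod} gives the first relation and
\[
[e_{ab}(f),e_{bd}(g)]=e_{ad}\bigl((pf)(x+b-d)\,g(x)\bigr),
\]
which gives the second. When the total degree in the first relation is zero,
write $E_{cd}=[E_{cu},E_{ud}]$ with $p(u)\ne0$ and $u\notin\{a,b,c,d\}$, and use
the case already proved.

Suppose that $y\neq y'$ are not roots of $p$, that $c\ne y,y'$, and that a
subspace $M$ is killed by $E_{yy'}$ and $E_{y'y}$. Then \eqref{rel} gives
\begin{equation}\label{move}
E_{y'y}E_{yc}M=E_{y'c}M,\qquad E_{yy'}E_{cy}M=E_{cy'}M,
\end{equation}
and the same with $y$ and $y'$ interchanged. In particular, replacing $y$ by
$y'$ does not affect whether $E_{yc}M$ or $E_{cy}M$ vanishes.

Order each coset of $\Z$ in $\F$ in the obvious way. A \emph{window} for a
small $M$ is a finite set $\Omega\subset\F$ such that
\begin{itemize}
\item $\Omega$ contains the roots of $p$ and meets each coset in an interval,
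possibly empty;
\item $E_{b\pm1,b}M=0$ unless both $b$ and $b\pm1$ lie in $\Omega$.
\end{itemize}
Windows exist, and can be enlarged to contain any given finite set. The maximal
intervals of $\F\setminus\Omega$ are called \emph{ends}. By \eqref{rel},
$E_{yy'}M=0$ when $y,y'$ lie in the same end.

Fix a window $\Omega$ for $V_0$. Let $\s$ be the Lie algebra generated by the
$E_{b\pm1,b}$ with $b,b\pm1\notin\Omega$. It contains $E_{yy'}$ for $y,y'$ in the
same end. Its generators have degree $\pm1$ and kill $V_0$, so $\s$ preserves
$V_{\ge0}$ and $V_{\le0}$. Consequently:
\begin{quote}
$(*)$ If $M$ lies in one grading space, then $U(\s)M$ cannot have nonzero
components in both positive and negative degrees.
\end{quote}

For $c\in\F$, call $m\mapsto E_{c+m,c}$ and $m\mapsto E_{c,c-m}$ the
\emph{raising families} at $c$. Call $m\mapsto E_{c-m,c}$ and
$m\mapsto E_{c,c+m}$ the \emph{lowering families} at $c$. A family $\E$
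\emph{kills} a small $M$ if $\E(m)M=0$ for all large $m$. If it does not, then
\eqref{move} gives
\begin{equation}\label{fam}
0\ne\E(m')M\subset U(\s)\,\E(m)M\qquad\text{for all large }m,m'.
\end{equation}

If all raising families kill $M$, then $\g_kM=0$ for large $k$. To see this,
take a window for $M$. Only finitely many families are based at its points. If
$a>b$ both lie outside the window, then either they lie in the same end, or
\eqref{move} allows us to move $a$ arbitrarily far to the right. In both cases
$E_{ab}M=0$. The same reasoning applies to lowering families and $\g_{-k}$.

\begin{proof}[Proof of Theorem \ref{T3}]
The vectors killed by $\g_k$ for all large $k$ form a submodule, and so do those
killed by $\g_{-k}$ for all large $k$.

\emph{Case 1: one of these submodules is nonzero.} By symmetry, let it be the
first; it is then all of $V$. Enlarge $\Omega$ so that $E_{ab}V_0=0$ whenever
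$a>b$ and $\{a,b\}\not\subset\Omega$. By \eqref{rel}, these $E_{ab}$ span an
ideal in the Lie algebra spanned by all $E_{ab}$ with $a>b$. So they kill
$N=U(\g_{>0})V_0$. Thus $N$ is generated from $V_0$ by operators with both
indices in $\Omega$, and therefore $\s N=0$.

Suppose that $0\ne w\in N$ has degree greater than $|\Omega|+1$. Let $a<b$,
$\{a,b\}\not\subset\Omega$ and $E_{ab}w\ne0$. Then $a,b$ are not in the same
end. By \eqref{move}, we may move whichever of them lie outside $\Omega$ within
their ends. Moving them next to $\Omega$ produces a nonzero vector of positive
degree in $U(\s)E_{ab}w$. Moving them far away produces one of negative degree.
This contradicts $(*)$.

So $w$ is killed by every $E_{ab}$ with $\{a,b\}\not\subset\Omega$. By
\eqref{rel} it is killed by all $E_{ab}$. Then $V=U(\g_0)w$ has no component of
degree $0$, which is false. Hence $N$ is bounded above. Its top grading space is
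$\g_0$-stable and is killed by $\g_{>0}$. By Proposition \ref{small} it contains
an eigenvector of $\g_0$. So $V$ is a highest weight module.

\emph{Case 2: both submodules are zero.} Then for each nonzero small subspace
there are a raising family and a lowering family that do not kill it. Take such
a raising family for $V_0$. The relabelling $E_{ab}\mapsto E_{-b,-a}$ preserves
degrees and the relations \eqref{rel}, with $p(x)$ replaced by $p(-x)$. It
interchanges the two kinds of raising family. So we may assume that our family
is $m\mapsto E_{a+m,a}$.

Enlarge $\Omega$ to contain $a$. Let $Y^+$ and $Y^-$ be the right and left ends
in $a+\Z$. For $y\in Y^+$ put $M_y=E_{ya}V_0$. By \eqref{move}, these spaces are
nonzero, and $M_{y'}=E_{y'y}M_y$ for $y'\ne y$. Fix $y\in Y^+$.

We claim that every lowering family $\E$ at a point $c\ne y$ kills $M_y$.
Suppose not, and fix a large $m$. By \eqref{fam}, $U(\s)\E(m)M_y$ contains
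nonzero vectors of negative degree. For large $y'\in Y^+$, the spaces $E_{y'y}$
and $E_{yy'}$ commute with $\E(m)$. Hence
\[
\E(m)M_{y'}=E_{y'y}\E(m)M_y,\qquad\E(m)M_y=E_{yy'}\E(m)M_{y'}.
\]
So $U(\s)\E(m)M_y$ also contains nonzero vectors of positive degree. This
contradicts $(*)$ and proves the claim.

The family $m\mapsto E_{y,y+m}$ also kills $M_y$, since it commutes with
$E_{ya}$ and kills $V_0$. The only lowering family left is
$m\mapsto E_{y-m,y}$, which therefore does not kill $M_y$. For $z\in Y^-$ put
$M'_z=E_{zy}M_y$. For distinct $z,z'\in Y^-$, the space $E_{zz'}$ commutes with
$E_{ya}$ and so kills $M_y$. By \eqref{move}, all $M'_z$ are nonzero and
$M'_{z'}=E_{z'z}M'_z$.

The proof of the claim, with the signs of the degrees reversed, shows that
every raising family at a point $d\ne z$ kills $M'_z$. Moreover, for any $c$
and all large $u\in c+\Z$,
\[
E_{cu}M'_z\subset E_{zy}E_{cu}M_y+[E_{cu},E_{zy}]M_y=0 .
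\]
Indeed, the bracket is zero for $c\ne y$ and lies in $E_{zu}$ for $c=y$, and
both $E_{cu}$ and $E_{zu}$ kill $M_y$ for large $u$. Since
$E_{cd}=[E_{cu},E_{ud}]$ for large $u$, we conclude that
\begin{equation}\label{one}
E_{cd}M'_z=0\qquad\text{whenever }d\ne z.
\end{equation}

Given $b,c\ne z$ in $z+\Z$, choose $z'\in Y^-\setminus\{b,c,z\}$. Applying
\eqref{one} with $z'$ in place of $z$, we get
\[
E_{cz}E_{bz}M'_z=E_{cz}E_{bz}E_{zz'}M'_{z'}
\subset E_{cz}E_{bz'}M'_{z'}=E_{bz'}E_{cz}M'_{z'}=0 .
\]
For $d\ne z$, \eqref{one} gives
$E_{cd}E_{bz}M'_z=[E_{cd},E_{bz}]M'_z\subset\g M'_z$. Hence
\[
M'_z+\g M'_z=M'_z+\sum_bE_{bz}M'_z
\]
is a nonzero submodule, and so equals $V$. Each $\g_kM'_z$ is
finite-dimensional by Proposition \ref{small}. Therefore $V$ is quasifinite.
\end{proof}

\renewcommand{\refname}{\centerline{\normalsize\rm REFERENCES}}
\end{document}
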